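\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Ent}{\mathscr{E}_R}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\PolR}{\Pol_{R,R'}}
\newcommand{\PolC}{\widehat{\Pol}_{R,R'}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Convergence of Star Products\\
on Cotangent Bundles of Lie Groups}
\author{Claude}
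\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heins, Roth and Waldmann proved that the standard-ordered and the
Weyl-ordered star product on the cotangent bundle of a connected Lie
group are continuous on a nuclear Fr\'echet algebra of analytic
functions, with entire dependence on $\hbar$. We give a short proof
from the Leibniz rule and the commutation relations. The original
argument imports the continuity of the Gutt star product on the
symmetric algebra. We replace this by an elementary induction: a
symmetrized product is the mean of the products obtained by inserting
one of its letters in all possible places, and neighbouring insertions
differ by one commutator. The proof needs no Baker--Campbell--Hausdorff
series, no Bernoulli numbers and no case distinctions in the
parameters, and it gives explicit constants.
\end{abstract}

\tableofcontents

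\section{Introduction}

A star product in the sense of \cite{BFFLS} is a formal power series
in $\hbar$. To give $\hbar$ a numerical value, one has to find
functions on which this series converges. One method, surveyed in
\cite{W19}, starts from a subalgebra on which the series terminates,
looks for a locally convex topology making the product continuous, and
completes.

For the cotangent bundle of a connected Lie group $G$, with the star
products of \cite{Gutt,BNW}, this was done by Heins, Roth and Waldmann
\cite{HRW}. They introduce a space $\Ent(G)$ of entire functions on
$G$ and form its projective tensor product $\PolR(T^*G)$ with the
symmetric algebra $\Sym_{R'}(\g)$. Their main theorem concerns
$R\ge0$ and $R'\ge1$. It states that the standard-ordered star product
is continuous on $\PolR(T^*G)$, that it extends to the completion,
which is a nuclear Fr\'echet space of analytic functions on $T^*G$,
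and that it is entire in $\hbar$ there. The same holds for all
$\kappa$-ordered star products, among them the Weyl-ordered one. The
subject was taken further by Heins \cite{H24,H25}, who identified
$\mathscr{E}_0(G)$ with the holomorphic functions on the universal
complexification of $G$.

The proof in \cite[Sect.~6]{HRW} splits the star product into three
parts: the pointwise product on $G$, a mixed product, and the Gutt
star product on $\Sym(\g)$. The mixed product is estimated in several
cases according to the sizes of $R$ and $R'$. The continuity of the
Gutt star product is quoted from Esposito, Stapor and Waldmann
\cite{ESW}, whose topology goes back, in the setting of enveloping
algebras, to Rashevskii \cite{Ra} and Goodman \cite{Go}. There are two
proofs in \cite{ESW}. One expands the product by the
Baker--Campbell--Hausdorff series and uses the Goldberg--Thompson
bounds on its coefficients. The other iterates a formula with
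Bernoulli numbers for products with one linear factor.

In this paper we prove the whole theorem without computing any product
in $\Sym(\g)$. We work with \emph{words}
$e_{\alpha_1}\star\dots\star e_{\alpha_k}$ in a basis of $\g$. Every
monomial is an average of words, words multiply by concatenation, and
a function is moved through a word by the Leibniz rule. So three steps
suffice:
\begin{itemize}
\item A word of length $k$ is at most $2^k$ times as large as a
  monomial of degree $k$ (Proposition~\ref{prop:words}). This is the
  main point, and it follows by comparing $k+1$ elements with their
  mean.
\item Taking $j$ derivatives of an entire function costs a factor
  $j!^{1-R}$ (Lemma~\ref{lem:functions}).
\item Inserting both bounds into the Leibniz rule estimates the full
  star product at once (Theorem~\ref{thm:estimate}).
\end{itemize}
The passage to other orderings and the holomorphy in $\hbar$ then take
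a few lines each. The estimates hold whenever $R'\ge1$ and
$R+R'\ge1$, which contains the range of \cite{HRW}.

Several ingredients are not new. Multiplying by one letter at a time
is the scheme of the second proof in \cite{ESW}. Our contribution to
this step is the averaging argument of Lemma~\ref{lem:letter}, which
makes the explicit formula unnecessary. Exchanging neighbours at the
cost of a commutator is familiar from the Poincar\'e--Birkhoff--Witt
theorem, and inductive estimates of analytic type for an ordered
Poincar\'e--Birkhoff--Witt basis are used for a different problem in
\cite{BLM}. The description of the star product through the Leibniz
rule is the smash product picture of \cite{BBM}.
Lemma~\ref{lem:functions} merges the estimates for products and
derivatives from \cite{HRW}, and the appendix follows the outline of
that paper. We use no result of \cite{HRW} or \cite{ESW}, only their
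definitions.

Section~\ref{sec:star} recalls the star products.
Sections~\ref{sec:sym} and~\ref{sec:entire} each contain the estimate
for one tensor factor, and Section~\ref{sec:observables} introduces
the observable algebra. The main theorem is proved in
Section~\ref{sec:continuity}. The appendix identifies the completion
as a nuclear space of analytic functions. It plays no role in the
estimates.

\section{The Star Products}
\label{sec:star}

Let $G$ be a connected Lie group with unit $1_G$ and Lie algebra $\g$,
and fix a basis $e_1,\dots,e_n$ of $\g$. We write $L_\xi$ for the
derivative along the left invariant vector field of $\xi\in\g$, and
$\Sym(\g)=\C[e_1,\dots,e_n]$ for the complexified symmetric algebra,
with monomials $e^\mu$, $\mu\in\mathbb{N}_0^n$, of degree $|\mu|$.
The left trivialization $T^*G\cong G\times\g^*$ identifies the
functions that are polynomial in the fibres with
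$\Pol(T^*G)=C^\infty(G)\otimes\Sym(\g)$. Juxtaposition always denotes
the pointwise product. Throughout, $\hbar\in\C$ and
$z=-\mathrm{i}\hbar$.

\subsection{Standard Ordering}

The standard-ordered quantization for the half-commutator connection is
\begin{equation}
  \label{eq:rho}
  \varrho(\phi\,\xi_1\cdots\xi_k)
  =\frac{z^k}{k!}\,\phi\sum_{\sigma\in S_k}
  L_{\xi_{\sigma(1)}}\cdots L_{\xi_{\sigma(k)}},
  \qquad \phi\in C^\infty(G),\quad \xi_1,\dots,\xi_k\in\g,
\end{equation}
see \cite[Sect.~8]{BNW}. For $\hbar\ne0$ it maps $\Pol(T^*G)$
bijectively onto the differential operators on $G$, and the
standard-ordered star product $\star=\star_{\mathrm{std}}$ is defined
by $\varrho(P\star Q)=\varrho(P)\varrho(Q)$. By \cite{BNW} it is a
finite sum $P\star Q=\sum_j\hbar^jC_j(P,Q)$, where the $C_j$ are the
bidifferential operators of the formal star product. For $\hbar=0$
this is the pointwise product.

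For a word $\alpha\in\{1,\dots,n\}^k$ of length $|\alpha|=k$ put
\[
  L_\alpha=L_{e_{\alpha_1}}\cdots L_{e_{\alpha_k}}
  \qquad\text{and}\qquad
  E_\alpha=e_{\alpha_1}\star\dots\star e_{\alpha_k},
\]
empty products being $1$. For $I\subseteq\{1,\dots,k\}$ let $\alpha_I$
be the subword with positions in $I$, and $\alpha_{I^c}$ the
complementary subword. The Leibniz rule reads
\begin{equation}
  \label{eq:leibniz}
  L_\alpha(\phi\psi)=\sum_I(L_{\alpha_I}\phi)(L_{\alpha_{I^c}}\psi).
\end{equation}

\begin{lemma}
  For $\phi\in C^\infty(G)$, $P\in\Pol(T^*G)$,
  $\xi,\eta,\xi_1,\dots,\xi_k\in\g$ and every word $\alpha$,
  \begin{align}
    \xi\star\eta-\eta\star\xi&=z[\xi,\eta],
    \label{eq:commutator}\\
    \xi_1\cdots\xi_k&=\frac1{k!}\sum_{\sigma\in S_k}
      \xi_{\sigma(1)}\star\dots\star\xi_{\sigma(k)},
    \label{eq:symmetrize}\\
    \phi\star P=\phi P,\qquad
    E_\alpha\star\phi&=\sum_I z^{|I|}(L_{\alpha_I}\phi)\,E_{\alpha_{I^c}}.
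    \label{eq:move}
  \end{align}
\end{lemma}
\begin{proof}
  For $\hbar=0$ this is clear. Otherwise apply $\varrho$ and use
  $\varrho(\xi)=zL_\xi$. The identities become
  $[L_\xi,L_\eta]=L_{[\xi,\eta]}$, formula \eqref{eq:rho}, and
  \eqref{eq:leibniz}.
\end{proof}

\subsection{Other Orderings}

For $\kappa\in\R$ the Neumaier operator and the $\kappa$-ordered star
product are
\begin{equation}
  \label{eq:kappa}
  N_\kappa=\exp(\kappa z\Delta),\quad
  \Delta=\sum_{i=1}^nL_{e_i}\otimes\frac{\partial}{\partial e_i},
  \qquad
  P\star_\kappa Q=N_{-\kappa}(N_\kappa P\star N_\kappa Q),
\end{equation}
in the conventions of \cite[Sect.~2.2]{HRW}. The exponential series
terminates on $\Pol(T^*G)$. Hence $P\star_\kappa Q$ is again a finite
sum $\sum_j\hbar^jC^\kappa_j(P,Q)$ with bidifferential operators
$C_j^\kappa$. We have $\star_0=\star$, and $\star_{1/2}$ is the
Weyl-ordered star product.

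\section{Words in the Symmetric Algebra}
\label{sec:sym}

Let $\norm{\cdot}$ be the $\ell^1$-norm on $\g$ for our basis, and fix
$\gamma\ge1$ with $\norm{[\xi,\eta]}\le\gamma\norm{\xi}\norm{\eta}$.
For $R'\in\R$, the space $\Sym_{R'}(\g)$ is $\Sym(\g)$ with the norms
\begin{equation}
  \label{eq:p}
  p_c\Big(\sum_\mu x_\mu e^\mu\Big)
  =\sum_\mu|\mu|!^{R'}c^{|\mu|}\,|x_\mu|,\qquad c>0.
\end{equation}
These are the norms $\mathrm{p}_{R',c}$ of \cite{HRW}. Indeed, the
projective tensor powers of an $\ell^1$-norm are $\ell^1$-norms, and
the symmetric tensors $e^\mu$ have norm one and disjoint supports.

\begin{lemma}[One letter]
  \label{lem:letter}
  Let $R'\ge1$ and $c\ge2\gamma|\hbar|$. For $\eta\in\g$ and
  $|\mu|=k$, the product $\eta\star e^\mu$ lies in $\Sym(\g)$, has
  degree at most $k+1$, and satisfies
  \[
    p_c(\eta\star e^\mu)\le2\,(k+1)!^{R'}c^{k+1}\norm{\eta}.
  \]
\end{lemma}
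\begin{proof}
  For basis vectors $\xi_1,\dots,\xi_k$, not necessarily distinct, and
  $0\le j\le k$, insert $\eta$ after the $j$-th factor of the
  symmetrized product:
  \[
    W_j=W_j(\xi_1,\dots,\xi_k;\eta)
    =\frac1{k!}\sum_{\sigma\in S_k}
    \xi_{\sigma(1)}\star\dots\star\xi_{\sigma(j)}\star\eta\star
    \xi_{\sigma(j+1)}\star\dots\star\xi_{\sigma(k)}.
  \]
  By \eqref{eq:symmetrize}, $W_0=\eta\star(\xi_1\cdots\xi_k)$. We
  prove the three assertions for all $W_j$, by induction on $k$. For
  $k=0$ we have $W_0=\eta$ and $p_c(\eta)=c\norm{\eta}$.

  Let $k\ge1$. The mean of the $W_j$ is symmetrized in all $k+1$
  letters, so \eqref{eq:symmetrize} gives
  \begin{equation}
    \label{eq:mean}
    \frac1{k+1}\sum_{j=0}^kW_j=\eta\,\xi_1\cdots\xi_k .
  \end{equation}
  This has degree at most $k+1$ and norm
  $(k+1)!^{R'}c^{k+1}\norm{\eta}$. For $j<k$ we use
  \eqref{eq:commutator} and sort the permutations by $i=\sigma(j+1)$
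  to get
  \begin{equation}
    \label{eq:step}
    W_j-W_{j+1}=\frac zk\sum_{i=1}^k
    W_j\big(\xi_1,\dots,\widehat{\xi_i},\dots,\xi_k;[\eta,\xi_i]\big),
  \end{equation}
  where the hat marks an omitted entry. By induction, \eqref{eq:step}
  lies in $\Sym(\g)$, has degree at most $k$, and has norm at most
  \[
    2\gamma|z|\,k!^{R'}c^k\norm{\eta}\le k!^{R'}c^{k+1}\norm{\eta}.
  \]
  Any two of the $W_j$ are at most $k$ such steps apart. Hence each
  $W_j$ differs from the mean \eqref{eq:mean} by an element of
  $\Sym(\g)$ of degree at most $k$ and norm at most
  $k\cdot k!^{R'}c^{k+1}\norm{\eta}$. Since $R'\ge1$, we have
  $k\cdot k!^{R'}\le(k+1)!^{R'}$, and the induction is complete.
\end{proof}

\begin{proposition}[Words]
  \label{prop:words}
  Let $R'\ge1$ and $c\ge2\gamma|\hbar|$. For every word $\alpha$ of
  length $k$, the element $E_\alpha$ lies in $\Sym(\g)$, has degree at
  most $k$, and satisfies
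  \[
    p_c(E_\alpha)\le k!^{R'}(2c)^k.
  \]
\end{proposition}
\begin{proof}
  Lemma~\ref{lem:letter} says
  $p_c(e_i\star e^\mu)\le2c\,(|\mu|+1)^{R'}p_c(e^\mu)$. By
  \eqref{eq:p}, if $x\in\Sym(\g)$ has degree less than $m$, then
  $e_i\star x$ has degree at most $m$ and
  $p_c(e_i\star x)\le2c\,m^{R'}p_c(x)$. Start from $x=1$ and apply
  this for $m=1,\dots,k$.
\end{proof}

\section{Entire Functions on the Group}
\label{sec:entire}

\begin{definition}[\cite{HRW}]
  Let $R\in\R$. For $\phi\in C^\infty(G)$ and $c>0$ put
  \[
    a_k(\phi)=\sum_{|\alpha|=k}\big|(L_\alpha\phi)(1_G)\big|
    \qquad\text{and}\qquad
    q_c(\phi)=\sum_{k=0}^\infty k!^{R-1}c^k\,a_k(\phi).
  \]
  The space $\Ent(G)$ consists of the real-analytic functions for
  which all $q_c$ are finite, with the topology defined by the $q_c$.
\end{definition}

The $q_c$ are the $\mathrm{q}_{R,c}$ of \cite{HRW}. They are norms on
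$\Ent(G)$ because $G$ is connected. Since $1\le\binom mj\le2^m$, all
powers of binomial coefficients occurring below can be absorbed in the
constant
\[
  b=2^{|R|+|1-R|+|R'|}.
\]

\begin{lemma}
  \label{lem:functions}
  Let $\phi,\psi\in\Ent(G)$ and let $\beta$ be a word of length $j$.
  Then $\phi\,L_\beta\psi\in\Ent(G)$, and for all $c>0$
  \[
    q_c(\phi\,L_\beta\psi)\le j!^{1-R}c^{-j}\,q_{bc}(\phi)\,q_{bc}(\psi).
  \]
\end{lemma}
\begin{proof}
  Clearly $a_t(L_\beta\psi)\le a_{t+j}(\psi)$. So \eqref{eq:leibniz}
  gives
  \[
    q_c(\phi\,L_\beta\psi)\le\sum_{s,t\ge0}
    (s+t)!^{R-1}\binom{s+t}{s}c^{s+t}\,a_s(\phi)\,a_{t+j}(\psi).
  \]
  Now write
  \[
    (s+t)!^{R-1}\binom{s+t}{s}
    =\binom{s+t}{s}^{R}\binom{t+j}{j}^{1-R}\,
    j!^{1-R}\,s!^{R-1}\,(t+j)!^{R-1}
  \]
  and bound the product of the two binomial factors on the right by
  $b^{s+t+j}$.
\end{proof}

\section{The Observable Algebra}
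\label{sec:observables}

\begin{definition}[\cite{HRW}]
  The space $\PolR(T^*G)$ is $\Ent(G)\otimes\Sym_{R'}(\g)$ with the
  projective topology. Its completion is denoted by $\PolC(T^*G)$.
\end{definition}

Every element is a unique finite sum $P=\sum_\mu\phi_\mu e^\mu$ with
$\phi_\mu\in\Ent(G)$, and its projective norms are
\begin{equation}
  \label{eq:projective}
  (q_c\otimes p_{c'})(P)=\sum_\mu q_c(\phi_\mu)\,p_{c'}(e^\mu).
\end{equation}
Here ``$\le$'' is the triangle inequality, and ``$\ge$'' holds because
the right side is a norm with value $q_c(\phi)p_{c'}(x)$ on every
$\phi\otimes x$. The norms increase with $c$ and $c'$, so the topology
is defined by
\[
  \norm{P}_c=(q_c\otimes p_c)(P)
  =\sum_\mu|\mu|!^{R'}c^{|\mu|}\,q_c(\phi_\mu),\qquad c\ge1.
\]
In particular, norm estimates for linear and bilinear maps need only
be checked on elements of the form $\phi e^\mu$.

\begin{proposition}
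  \label{prop:completion}
  Let $R,R'\ge0$.
  \begin{enumerate}
  \item The completion $\PolC(T^*G)$ consists of all series
    $P=\sum_\mu\phi_\mu e^\mu$ with $\phi_\mu\in\Ent(G)$ and
    $\norm{P}_c<\infty$ for all $c$. They converge to real-analytic
    functions, and this defines a continuous injection into
    $C^\infty(T^*G)$.
  \item The spaces $\Ent(G)$, $\widehat{\Sym}_{R'}(\g)$ and
    $\PolC(T^*G)$ are nuclear Fr\'echet spaces.
  \end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}.

\section{Continuity and Holomorphy}
\label{sec:continuity}

\begin{theorem}[Continuity]
  \label{thm:estimate}
  Let $R'\ge1$, $R+R'\ge1$ and $\hbar\in\C$. Then $\PolR(T^*G)$ is
  closed under $\star$, and for $c\ge\max\{1,2\gamma|\hbar|\}$
  \begin{equation}
    \label{eq:main}
    \norm{P\star Q}_c\le\norm{P}_{4bc}\,\norm{Q}_{4bc}.
  \end{equation}
\end{theorem}
\begin{proof}
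  It suffices to take $P=\phi e^\mu$ and $Q=\psi e^\nu$, with
  $|\mu|=k$ and $|\nu|=\ell$. By \eqref{eq:symmetrize} and
  \eqref{eq:move}, $P\star Q$ is an average of products
  \[
    \phi\star E_\alpha\star\psi\star E_\beta
    =\sum_{I\subseteq\{1,\dots,k\}}
    z^{|I|}\,(\phi\,L_{\alpha_I}\psi)\,(E_{\alpha_{I^c}}\star E_\beta)
  \]
  with $|\alpha|=k$ and $|\beta|=\ell$. Consider a summand with
  $|I|=j$. Its last factor is a word of length $k+\ell-j$. By
  Lemma~\ref{lem:functions}, Proposition~\ref{prop:words} and
  $|z|\le c$, the summand lies in $\PolR(T^*G)$ and has norm at most
  \[
    j!^{1-R}\,(k+\ell-j)!^{R'}\,(2c)^{k+\ell}\,q_{bc}(\phi)\,q_{bc}(\psi).
  \]
  Since $1-R\le R'$,
  \[
    j!^{1-R}(k+\ell-j)!^{R'}\le(k+\ell)!^{R'}\le b^{k+\ell}\,k!^{R'}\ell!^{R'}.
  \]
  There are $2^k$ summands, so
  \[
    \norm{P\star Q}_c
    \le k!^{R'}\ell!^{R'}(4bc)^{k+\ell}\,q_{bc}(\phi)\,q_{bc}(\psi)
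    \le\norm{P}_{4bc}\,\norm{Q}_{4bc}.
    \qedhere
  \]
\end{proof}

For arbitrary $c,c'\ge1$ this gives
$(q_c\otimes p_{c'})(P\star Q)\le\norm{P}_d\norm{Q}_d$ with
$d=4b\max\{c,c',2\gamma|\hbar|\}$, which is continuous in $\hbar$.
This is the estimate of the continuity theorem in
\cite[Sect.~6]{HRW}, without the factor $2$ appearing there.

\begin{proposition}[Neumaier operator]
  \label{prop:neumaier}
  Let $R,R'\in\R$ with $R+R'\ge1$. Then $N_\kappa$ preserves
  $\PolR(T^*G)$, and $\norm{N_\kappa P}_c\le\norm{P}_{2bc}$ for
  $c\ge\max\{1,|\kappa\hbar|\}$.
\end{proposition}
\begin{proof}
  Let $P=\phi e^\mu$ with $|\mu|=k$. For $j\le k$, the element
  $\Delta^jP$ is a sum of $k!/(k-j)!$ terms $(L_\beta\phi)e^\nu$ with
  $|\beta|=j$ and $|\nu|=k-j$, and $\Delta^{k+1}P=0$. We apply
  Lemma~\ref{lem:functions} with first factor $1$ and use
  $j!^{1-R}\le j!^{R'}$. This gives
  \[
    \norm{N_\kappa P}_c
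    \le\sum_{j=0}^k\binom kj\,j!^{R'}(k-j)!^{R'}c^k\,q_{bc}(\phi)
    \le k!^{R'}(2bc)^k\,q_{bc}(\phi)\le\norm{P}_{2bc}.
    \qedhere
  \]
\end{proof}

We can now prove the main theorem of \cite{HRW}. It includes the
standard-ordered product ($\kappa=0$) and the Weyl-ordered product
($\kappa=\frac12$).

\begin{theorem}[Holomorphic deformation]
  \label{thm:main}
  Let $G$ be a connected Lie group, $\kappa\in\R$, $R\ge0$ and
  $R'\ge1$.
  \begin{enumerate}
  \item For every $\hbar\in\C$, the product $\star_\kappa$ is a
    continuous multiplication on $\PolR(T^*G)$. Its continuous
    extension makes $\PolC(T^*G)$ a nuclear Fr\'echet algebra of
    real-analytic functions on $T^*G$. The estimate \eqref{eq:main}
    for $\star$ remains valid on the completion.
  \item For all $P,Q\in\PolC(T^*G)$, the map
    $\hbar\mapsto P\star_\kappa Q\in\PolC(T^*G)$ is entire. Its Taylor
    series is the formal star product:
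    \begin{equation}
      \label{eq:series}
      P\star_\kappa Q=\sum_{j=0}^\infty\hbar^jC^\kappa_j(P,Q),
    \end{equation}
    with absolute convergence in $\PolC(T^*G)$ for every $\hbar\in\C$.
  \item The operator $N_\kappa$ extends to a topological isomorphism
    from $(\PolC(T^*G),\star_\kappa)$ to $(\PolC(T^*G),\star)$. For
    every $P$, the map
    $\hbar\mapsto N_\kappa P=\sum_j\frac{(\kappa z)^j}{j!}\Delta^jP$
    is entire.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Fix $r>0$ and $c\ge\max\{1,2\gamma r,|\kappa|r\}$, and put
  $d=16b^3c$. By \eqref{eq:kappa}, Theorem~\ref{thm:estimate} and
  Proposition~\ref{prop:neumaier},
  \begin{equation}
    \label{eq:uniform}
    \norm{P\star_\kappa Q}_c\le\norm{P}_d\,\norm{Q}_d
    \qquad\text{for } P,Q\in\PolR(T^*G)\text{ and }|\hbar|\le r.
  \end{equation}
  So $\star_\kappa$ is continuous. It extends to the completion,
  together with its associativity and the estimates. With
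  Proposition~\ref{prop:completion} this proves \textit{i.)}

  For $P,Q\in\PolR(T^*G)$, the map $\hbar\mapsto P\star_\kappa Q$ is a
  polynomial with values, and hence coefficients, in $\PolR(T^*G)$.
  Cauchy's inequality turns \eqref{eq:uniform} into
  \begin{equation}
    \label{eq:cauchy}
    \norm{C^\kappa_j(P,Q)}_c\le r^{-j}\,\norm{P}_d\,\norm{Q}_d .
  \end{equation}
  Thus each $C_j^\kappa$ extends to the completion, where
  \eqref{eq:cauchy} still holds. Both $r$ and $c$ may be taken
  arbitrarily large. Therefore the series in \eqref{eq:series}
  converges absolutely for all $\hbar$, and its sum is entire in
  $\hbar$ and continuous in $(P,Q)$. The sum agrees with
  $\star_\kappa$ on a dense subspace, hence everywhere. Finally, the
  inclusion into $C^\infty(T^*G)$ is continuous, so the extension of
  $C_j^\kappa$ is given by the same bidifferential operator. This
  proves \textit{ii.)}

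  By Proposition~\ref{prop:neumaier}, $N_\kappa$ and its inverse
  $N_{-\kappa}$ extend to the completion, and \eqref{eq:kappa} extends
  by continuity. Applying Cauchy's inequality in the same way to
  $\hbar\mapsto N_\kappa P$ gives \textit{iii.)}
\end{proof}

\begin{remark}
  The hypothesis $R\ge0$ entered only through
  Proposition~\ref{prop:completion}. On the abstract completion, the
  continuity and holomorphy of $\star_\kappa$ hold whenever $R'\ge1$
  and $R+R'\ge1$. Those of $N_\kappa$ need only $R+R'\ge1$.
\end{remark}

\begin{remark}
  The corollaries drawn in \cite{HRW} follow directly. The Poisson
  bracket is continuous, being a multiple of the antisymmetric part of
  $C_1$. The function $\varrho(P)\psi=\varrho(P\star\psi)1$ is the
  coefficient of $e^0$ in $P\star\psi$. So \eqref{eq:main} gives
  $q_c(\varrho(P)\psi)\le\norm{P}_{4bc}\,q_{4bc}(\psi)$, and $\varrho$
  extends to a continuous action of $\PolC(T^*G)$ on $\Ent(G)$.
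\end{remark}

\appendix

\section{The Completion}
\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:completion}]
  \emph{Moving the base point.} For $\phi\in\Ent(G)$ and $g\in G$ put
  \[
    a_k(\phi;g)=\sum_{|\alpha|=k}|(L_\alpha\phi)(g)|
    \qquad\text{and}\qquad
    F(g,c)=\sum_{k=0}^\infty\frac{c^k}{k!}\,a_k(\phi;g).
  \]
  Since $R\ge0$, we have $F(1_G,c)\le q_c(\phi)$. Suppose that
  $F(g,c)$ is finite for all $c$, and let $\xi\in\g$ with
  $\norm{\xi}\le1$. The analytic function
  $t\mapsto(L_\alpha\phi)(g\exp t\xi)$ has the Taylor series
  $\sum_j\frac{t^j}{j!}(L_\xi^jL_\alpha\phi)(g)$, and
  \[
    \sum_{|\alpha|=k}|(L_\xi^jL_\alpha\phi)(g)|\le a_{j+k}(\phi;g).
  \]
  So this series converges for all $t$, and by the identity theorem it
  represents the function on all of $\R$. Taking $t=1$ gives
  \[
    F(g\exp\xi,c)\le\sum_{j,k\ge0}\frac{c^k}{j!\,k!}\,a_{j+k}(\phi;g)
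    =F(g,c+1).
  \]
  As $G$ is connected, every $g$ is a product of some number $m=m(g)$
  of such exponentials. Hence $F(g,c)\le q_{c+m}(\phi)$. It follows that
  \begin{equation}
    \label{eq:extension}
    \xi\mapsto\phi(g\exp\xi)=\sum_{j=0}^\infty\frac1{j!}(L_\xi^j\phi)(g)
  \end{equation}
  extends to an entire function on $\g_\C$, bounded by $q_{c+m}(\phi)$
  for $\norm{\xi}\le c$.

  \emph{Completeness.} Let $(\phi_i)$ be a Cauchy sequence in
  $\Ent(G)$. For each $g$, the entire functions \eqref{eq:extension}
  converge locally uniformly on $\g_\C$. Since $\xi\mapsto g\exp\xi$
  gives analytic coordinates near $g$, the $\phi_i$ converge in
  $C^\infty(G)$ to a real-analytic function $\phi$. Fatou's lemma gives
  $q_c(\phi-\phi_i)\le\liminf_j q_c(\phi_j-\phi_i)$, which tends to
  zero. So $\Ent(G)$ is a Fr\'echet space. The space of series in
  \textit{i.)} is a weighted $\ell^1$-space with values in $\Ent(G)$.
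  It is therefore a Fr\'echet space too, and the finite sums are dense
  in it. Thus it is the completion.

  \emph{Series as functions.} Let $P=\sum_\mu\phi_\mu e^\mu$ be such a
  series. By the bound on \eqref{eq:extension} and $R'\ge0$, the series
  $P(g\exp\xi,\lambda)$ converges locally uniformly to an entire
  function of $(\xi,\lambda)\in\g_\C\times\g_\C^*$. This function is
  bounded by $\norm{P}_{c+m}$ for $\norm{\xi}\le c$ and
  $\max_i|\lambda(e_i)|\le c$. Hence $P$ is real-analytic on $T^*G$,
  and the $\phi_\mu$ are determined as its Taylor coefficients in
  $\lambda$. The Cauchy estimates show that the injection into
  $C^\infty(T^*G)$ is continuous.

  \emph{Nuclearity.} The map
  $P\mapsto\big((L_\alpha\phi_\mu)(1_G)\big)_{\alpha,\mu}$ preserves
  all norms if the target is the K\"othe space with $\ell^1$-weights
  \[
    w_c(\alpha,\mu)=|\alpha|!^{R-1}\,|\mu|!^{R'}\,c^{|\alpha|+|\mu|}.
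  \]
  By the Grothendieck--Pietsch criterion \cite[Thm.~6.1.2]{Pietsch},
  this space is nuclear if for every $c$ there is a $d$ with
  $\sum_{\alpha,\mu}w_c/w_d<\infty$. For $d=2nc$ the sum is at most
  $\big(\sum_kn^k(2n)^{-k}\big)^2=4$. Subspaces of nuclear spaces are
  nuclear \cite[Prop.~5.1.1]{Pietsch}. This applies to $\PolC(T^*G)$
  and to its subspaces $\Ent(G)$ and $\widehat{\Sym}_{R'}(\g)$.
\end{proof}

\end{document}
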